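# Phase-Slip Laws at the Onset of Chaotic Phase Synchronization in Map Models of Driven Bursting Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a periodically driven bursting neuron through maps in which a chaotic slow variable selects the type of each interspike interval, and each type acts on the forcing phase by its own circle diffeomorphism. We prove that, for almost every such family, chaotic phase synchronization is lost by one of three routes. For each route we determine the mean interval between phase slips up to a constant factor. One route gives the eyelet law, with its exact constant. The other two give power laws with explicit exponents and persist under perturbation. When several firing patterns are nearly critical together, the log-log plot of the slip interval is a convex broken line, up to a bounded error. This provides a mechanism for the jump of the exponent that Ando, Suetani, Kurths and Aihara found numerically and left unexplained. The eyelet law and one of the power laws are also proved when the phase map depends continuously on the slow variable.

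## I. Introduction

A weak periodic force can entrain an oscillator even when the oscillator is chaotic. Its phase then stays within a bounded distance of the phase of the force, a state known as chaotic phase synchronization (CPS) [1]. Just outside the synchronization region, long locked epochs are separated by phase slips. The divergence of the mean interval $\langle\tau\rangle$ between slips is the standard signature of the transition.

For oscillators with one time scale, the accepted description is eyelet intermittency [2,3]. The phase undergoes a saddle-node bifurcation over one unstable periodic orbit, and $\ln\langle\tau\rangle\propto|K-K_c|^{-1/2}$, where $K$ is the forcing amplitude. This law goes back to the superpersistent transients of Ref. [4] and is supported by scaling arguments and simulations.

Bursting neurons behave differently. Ando *et al.* [5] drove the Chay model [6] near the frequency of its spikes and found CPS numerically. Near the transition they observed a power law whose exponent jumped from about 1.5 to about 7.5 in magnitude. They left the cause of the jump open and proposed map models as a way to find the general onset mechanism.

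Several related results are known in other settings.

- Alligood, Sander and Yorke [7] described a crisis without tangency in three dimensions and derived a power law for it by a scaling argument. Our heteroclinic route is a crisis of this kind.
- Avila, Bochi and Yoccoz [8] proved that, for finitely many Möbius maps, the boundary of a component of uniform hyperbolicity involves a parabolic orbit or a heteroclinic connection.
- For independent Möbius maps with common fixed points, the rotation number obeys a power law [9] whose exponent solves a moment equation of Kesten's type [10].
- For chaotically forced bistable maps, the loss of an attractor has been related to extremal periodic orbits [11].

In this paper we treat nonlinear phase maps driven by an arbitrary finite graph of interval types, and we allow the force to act back on the firing statistics. We classify all generic transitions and prove upper and lower bounds on $\langle\tau\rangle$ that match up to a constant factor. We then derive a formula for the jumps of the exponent. To our knowledge, the slip laws have not been proved before for such systems, and the jump formula is new.

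Section II defines the model. Section III states the results, and Section IV discusses their scope. The longer proofs are in the Appendices.

## II. Bursting Neuron Model

Let $G=(S,E)$ be a finite, strongly connected directed graph, with loops and multiple edges allowed. An edge $e$ runs from $o(e)$ to $t(e)$. It stands for one type of interspike interval, such as an interval within a burst or a quiescent period of a given depth. A *cycle* is a simple directed cycle and represents a periodic firing pattern. We assume $|E|\ge|S|+2$, which means that there are at least three cycles.

The state at the $n$th spike is $(v_n,\theta_n)\in S\times\mathbb R$. An edge $e$ leaving $v_n$ is selected with probability $p_e(\theta_n,K)$, and then

$$v_{n+1}=t(e),\qquad \theta_{n+1}=f_e(\theta_n,K). \tag{1}$$

The functions $f_e$ and $p_e$ are smooth, with $\partial_\theta f_e>0$ and $p_e>0$. Both $f_e-\theta$ and $p_e$ are $2\pi$-periodic in $\theta$. The amplitude $K$ ranges over a compact interval.

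Equation (1) is the exact spike map of a deterministic neuron. During an interval of type $e$, let the voltage run from reset to threshold according to

$$\dot V=F_e(V)+K\sin\omega t,\qquad F_e>|K|.$$

Allot $m_e$ forcing periods to this type, and set $\theta_n=\omega t_n-2\pi\sum_{j<n}m_{e_j}$, where $t_n$ are the spike times. To select the type, cut $[0,1)$ into pieces of lengths $p_e(\theta_n,K)$. The piece containing a slow variable $x_n$ determines $e_n$ and is stretched affinely onto $[0,1)$ to give $x_{n+1}$. A uniformly distributed $x_0$ reproduces Eq. (1).

We write $\langle\tau\rangle\asymp g$ if, almost surely and from every initial state, all limit points of $2\pi n/|\theta_n|$ lie in $[g/C,Cg]$. The constant $C$ does not depend on the distance to the transition.

## III. Results

We first give a criterion for CPS and classify the ways in which it fails. We then state the slip laws and illustrate them with a sinusoidal force.

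### A. Detection of Phase Synchronization

We say that CPS holds if $|\theta_n-\theta_0|$ is bounded uniformly over all paths of $G$ and all initial states. Every finite path occurs almost surely, so this is equivalent to boundedness along a typical orbit.

An *upper barrier* is a vector $u\in\mathbb R^S$ such that

$$f_e(u_{o(e)},K)\le u_{t(e)}\quad\text{for all }e\in E. \tag{2}$$

An edge is *tight* if equality holds, and the barrier is *strict* if no edge is tight. Lower barriers are defined by the reverse inequality.

**Proposition.** *CPS holds if and only if an upper and a lower barrier exist.*

*Proof.* By monotonicity, an orbit that is below an upper barrier stays below it, and barriers can be translated by $2\pi$. Conversely, under CPS let $u_v$ be the supremum of the phases at vertex $v$ that can be reached from a fixed state. Then $u$ satisfies Eq. (2). Lower barriers are treated in the same way. ∎

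### B. Routes to Phase Synchronization

We call $K_c$ a *regular transition* if the following conditions hold with $\varepsilon=\pm(K-K_c)$, possibly after replacing $\theta$ by $-\theta$.

**(R1)** There is a smooth vector $u(\varepsilon)$ such that $u(0)$ is an upper barrier at $K_c$. Its tight edges form a subgraph $H\ne G$, and for $e\in H$,
$$b_e=\frac{d}{d\varepsilon}\Big[f_e\big(u_{o(e)}(\varepsilon),K\big)-u_{t(e)}(\varepsilon)\Big]_{\varepsilon=0}>0 .$$

**(R2)** Every upper barrier at $K_c$ equals $u(0)$ on the vertices of $H$, up to a common multiple of $2\pi$.

**(R3)** There is a strict lower barrier at $K_c$.

CPS then holds for small $\varepsilon\le0$. We call $H$ the *gate*.

Let $a_e$ and $p_e$ denote the values of $\partial_\theta f_e$ and $p_e$ at $(u_{o(e)}(0),K_c)$. For a cycle $P\subset H$, let $a_P$ and $p_P$ be their products along $P$, and put $\chi_P=-\ln p_P>0$. We distinguish three kinds of gate.

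- **Tangent gate.** $H$ is one cycle $P$. In the coordinate $y=\theta-u_v(\varepsilon)$, its return map is $y\mapsto y+b\varepsilon+\kappa y^2+\cdots$ with $b,\kappa>0$.
- **Heteroclinic gate.** $H$ consists of two disjoint cycles $P,Q$ and a path from $P$ to $Q$, with $a_P<1<a_Q$.
- **Overlapping gate.** $H$ is strongly connected and contains cycles $P,Q$ with $a_P<1<a_Q$.

**Theorem 1.** *Add $c_e(\theta)+Kc'_e(\theta)$ to each $f_e$, where $c_e,c'_e$ are small trigonometric polynomials of degree at most three. For Lebesgue-almost every choice of their coefficients, every transition between CPS and its absence is regular. Its gate is tangent, heteroclinic, or overlapping with exactly two cycles. Any regular transition with one of these gates persists under $C^3$-small perturbations of the family.*

The proof is in Appendix A.

### C. Characteristics around the Transition Point

#### Scaling of the slip interval

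For a subgraph $J\subset H$, let $\rho_J(s)$ be the spectral radius of the matrix

$$M_J(s)_{vw}=\sum_{e\in J:\ v\to w}p_e\,a_e^{\,s}.$$

Suppose that $J$ is strongly connected and contains cycles with $a_P<1<a_Q$. The function $\rho_J$ is log-convex, and these two cycles make it diverge as $s\to\pm\infty$. Also $\rho_J(0)<1$, because $J\neq G$. Hence $\rho_J(s)=1$ has exactly two roots $s_-<0<s_+$. We define

$$\gamma(J)=s_+-s_- .$$

If $P$ and $Q$ are the only cycles of $J$, the equation for the roots is $p_Pa_P^s+p_Qa_Q^s=1$.

**Theorem 2.** *At a regular transition, the following laws hold as $\varepsilon\downarrow0$.*

*(a) For a tangent gate,*
$$\langle\tau\rangle\asymp\exp\frac{\pi\chi_P}{\sqrt{\kappa b\,\varepsilon}} .$$

*(b) For a heteroclinic gate,*
$$\langle\tau\rangle\asymp\varepsilon^{-\gamma},\qquad \gamma=\frac{\chi_P}{|\ln a_P|}+\frac{\chi_Q}{\ln a_Q}.$$

*(c) For an overlapping gate, $\langle\tau\rangle\asymp\varepsilon^{-\gamma(H)}$.*

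In all three cases, the limit of $\ln\langle\tau\rangle/\ln(1/\varepsilon)$ is the length of the interval $\{s:\rho_H(s)<1\}$. For a tangent gate this interval is the whole line. Parts (a) and (b) are proved in Appendix B, and part (c) in Appendix C.

#### Sudden changes of the exponent

Consider a regular transition with an overlapping gate $H_1$. Let

$$H_1\supsetneq H_2\supsetneq\cdots\supsetneq H_k$$

be strongly connected subgraphs, where $H_k$ contains cycles with $a_P<1<a_Q$. Detune the family by subtracting $\eta_j$ from $f_e$ for $e\in H_j\setminus H_{j+1}$, with $\eta_1\ge\dots\ge\eta_{k-1}>0$ small. Put $\eta_0=1$ and $\eta_k=0$, and define $H(y)=H_j$ for $\eta_j\le y<\eta_{j-1}$.

**Theorem 3.** *The detuned family still has its transition at $\varepsilon=0$. Uniformly in small $\varepsilon>0$ and small $\eta_1,\dots,\eta_{k-1}$,*

$$\langle\tau\rangle\asymp\exp\int_\varepsilon^1\gamma\big(H(y)\big)\,\frac{dy}{y}. \tag{3}$$

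*Moreover, $\gamma(H_1)<\gamma(H_2)<\dots<\gamma(H_k)$.*

For $k=2$, with $\eta=\eta_1$ and $\gamma_j=\gamma(H_j)$, Eq. (3) reads

$$\langle\tau\rangle\asymp\begin{cases}\varepsilon^{-\gamma_1},&\varepsilon\ge\eta,\\[2pt] \eta^{\gamma_2-\gamma_1}\,\varepsilon^{-\gamma_2},&\varepsilon\le\eta.\end{cases} \tag{4}$$

The constants do not depend on $\eta$, so the corner in the log-log plot has bounded width however long the two straight parts are.

The reason for the corner is as follows. A slip requires the phase to approach the gate to within about $\varepsilon$ and then to leave it on the other side. An interval type detuned by $\eta$ can take part in this motion at distances larger than $\eta$. At smaller distances it throws the phase back. When $\varepsilon$ falls below $\eta$, the innermost part of the slip must therefore be made with fewer firing patterns.

### D. Examples with a Weak Sinusoidal Force

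Fix $0<A\le1/2$ and consider, for $K$ near $A$,

$$f_e(\theta,K)=\theta+\Omega_e-K(\cos\theta+\zeta_e\sin\theta).$$

The coefficient $\zeta_e$ describes a phase lag that depends on the type of interval. Take four types:

| $e$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\Omega_e$ | $A$ | $A$ | $A-\eta$ | $0$ |
| $\zeta_e$ | $(1-e^{-A})/A$ | $(1-e^{A})/A$ | $0$ | $0$ |

These maps are increasing, and $\theta=\pi$ is a strict lower barrier. At $K=A$, the inequality $f_1(\theta)\le\theta$ holds on $[0,2\arctan\zeta_1]$, and $f_2(\theta)\le\theta$ holds on $[2\arctan\zeta_2,0]$, modulo $2\pi$. The slopes at $\theta=0$ are $e^{-A},e^{A},1,1$. We put $\varepsilon=A-K$.

*Overlapping gate.* Let $G$ have one vertex and four loops. The two arcs meet only at $0$, so $u=0$ satisfies (R1)–(R3). Theorem 3 applies with $H_1=\{1,2,3\}$ and $H_2=\{1,2\}$. Given any $0<\gamma_1<\gamma_2$, choose

$$p_1=p_2=\frac1{2\cosh(A\gamma_2/2)},\qquad p_3=1-\frac{\cosh(A\gamma_1/2)}{\cosh(A\gamma_2/2)}.$$

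The remaining probability $p_4$ is positive. Since $\rho_{H_2}=2p_1\cosh As$ and $\rho_{H_1}=\rho_{H_2}+p_3$, Eq. (4) holds with exactly these exponents. In particular, a jump from $3/2$ to $15/2$ occurs with arbitrarily weak forcing.

*Heteroclinic gate.* Take two vertices, with loop 1 at the first and loop 2 at the second. Let edge 3, with $\eta=0$, lead from the first to the second, and let edge 4 lead back. Any upper barrier at $K=A$ satisfies $u_1\le u_2\le u_1+A$. Together with the two arcs, this forces $u_1=u_2\equiv0$. The exponent is $\gamma=-\ln(p_1p_2)/A$.

*Tangent gate.* Take one vertex, set all $\zeta_e=0$, and let $\Omega_1=A>\Omega_e\ge0$ for $e\neq1$. Only loop 1 is tight, and part (a) applies with $b=1$ and $\kappa=A/2$.

In this family, therefore, a common phase response gives the eyelet law, while responses with different lags give power laws.

### E. Continuous Dependence on the Slow Variable

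The first two routes do not require the phase response to take finitely many forms. Let $x_{n+1}=T(x_n)$, where $T$ is a fixed Markov map with graph $G$. That is, each vertex carries an interval $I_v$, divided into subintervals $I_e$ with $o(e)=v$, and $T:I_e\to I_{t(e)}$ is a $C^2$ diffeomorphism with $|T'|\ge\Lambda>1$. Replace Eq. (1) by

$$\theta_{n+1}=f_e(\theta_n,K)+w_e(x_n,\theta_n,K),\qquad x_n\in I_e,$$

where $w_e$ is smooth and $2\pi$-periodic in $\theta$.

**Theorem 4.** *Suppose that the maps $f_e$ have a regular transition with a tangent gate, or with a heteroclinic gate such that $a_Q<\Lambda^{|Q|}$, where $|Q|$ is the length of $Q$. If the $w_e$ are small enough in $C^4$, there is a nearby transition with CPS on one side. On the other side, the law of Theorem 2(a) or 2(b), respectively, holds for Lebesgue-almost every $x_0$.*

*Here $\chi_P=\ln|(T^{|P|})'|$ at the periodic point with itinerary $P$, and likewise for $Q$. The quantities $a_P,a_Q,\kappa,b$ are those of the perturbed phase map over these periodic points at the new transition.*

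The proof is in Appendix D.

## IV. Summary and Discussion

We have classified the generic onsets of CPS in the model (1) and found the slip interval at each of them up to a constant factor. Power laws occur on open sets of families and hold all the way to the transition. Their exponent jumps when a nearly critical type of interval ceases to be usable in a slip, and in the setting of Theorem 3 every jump makes the law steeper.

The routes can be told apart from the spike train that precedes a slip. A tangent gate repeats one pattern about $\varepsilon^{-1/2}$ times. A heteroclinic gate requires at least of order $\ln(1/\varepsilon)$ repetitions of one pattern, followed by as many of a second. An overlapping gate allows the patterns to be mixed.

These are theorems about map models. We have not proved that the Chay equations reduce to this class. The example in Sec. III D shows that the exponents of Ref. [5] can occur, but it does not compute them from the Chay parameters. We have also not treated the plateau of the order parameter reported there, or forces that remove a type of interval altogether. A natural next step would be to measure the multipliers of the short periodic firing patterns of the Chay model and compare them with Eq. (3).

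## Appendix A: Mechanism of the Onset

We use Gordan's alternative: for finitely many linear forms $L_e$, either some $z$ has $L_e(z)<0$ for all $e$, or $\sum\mu_eL_e=0$ for some nonzero $\mu\ge0$. The resulting one- and two-cycle obstructions are familiar from linear inequalities in two variables [12].

### Critical configurations

Fix $K$. Consider the infinite graph with points $(v,\theta\bmod2\pi)$ and arrows $(o(e),\theta)\to(t(e),f_e(\theta,K))$. A *configuration* is a finite subgraph with at most two points over each vertex of $G$. Its *excess* is the number of arrows minus the number of points. A cycle is *neutral* if the product of its slopes $a_e$ is one.

A connected configuration with at most one point over each vertex is *critical* if there are weights $\mu_e>0$ such that, at each of its points,

$$\sum_{o(e)=v}\mu_ea_e=\sum_{t(e)=v}\mu_e. \tag{A1}$$

Each point then has an incoming and an outgoing arrow. If the excess is zero, the configuration is a neutral cycle.

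If the excess is one, exactly one point has two outgoing arrows and exactly one has two incoming arrows. There are then exactly two cycles, $P$ and $Q$. Let $\nu_1,\nu_2$ be the values of $\mu_ea_e$ on the two arrows leaving the branching point, and follow Eq. (A1) around the graph.

- If both cycles contain the branching point, then $\nu_1+\nu_2=\nu_1/a_P+\nu_2/a_Q$.
- Otherwise the cycles are disjoint and a path leads from $P$ to $Q$. Then $\nu_1+\nu_2=\nu_1/a_P$, while the weight $\nu$ leaving the merging point satisfies $\nu>\nu/a_Q$.

Unless a cycle is neutral, it follows that $a_P<1<a_Q$, after relabeling in the first case. The weights are then unique up to a factor and depend smoothly on the slopes. Put $\beta=\sum\mu_e\partial_Kf_e$.

### Genericity

For almost every perturbation, none of the following occurs at any $K$:

1. a configuration of excess at least two;
2. a configuration of excess at least one that contains a neutral cycle;
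3. a configuration of nonnegative excess that contains two neutral cycles;
4. a critical configuration with $\beta=0$, or one that is a cycle with $\kappa=0$.

Each case imposes at least two more equations than there are unknown phases, and $K$ supplies only one further unknown. The perturbation can vary $f_e$, $\partial_\theta f_e$, $\partial_\theta^2f_e$ and $\partial_Kf_e$ independently at two distinct phases, so these equations are independent. The solutions therefore form manifolds of lower dimension than the space of coefficients, and their projections have measure zero. There are finitely many combinatorial types, which proves the claim.

We also need a counting fact. Add to a configuration some new arrows, so that every new point has an incoming and an outgoing arrow. The excess does not decrease, and it increases if a new arrow touches the old configuration. By cases 1–3, *there is thus at most one critical configuration at each $K$.*

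### Proof of Theorem 1

The entries of a barrier differ by a bounded amount, since $G$ is strongly connected. Barriers therefore form a compact set modulo $2\pi$, and the set of $K$ with CPS is closed. Strict barriers persist when $K$ changes. At a transition $K_c$ we may thus assume that both barriers exist but no upper barrier is strict.

Let $u$ be any upper barrier. For its tight edges put $L_e(z)=a_ez_{o(e)}-z_{t(e)}$. If all $L_e(z)<0$, then $u+hz$ is strict for small $h>0$. So the second alternative holds, and a component $H$ of the support of $\mu$ is critical. By cases 1 and 2, $H$ has one of the three stated shapes. It differs from $G$ because $|E|\ge|S|+2$.

By uniqueness, every upper barrier contains $H$ with the same phases modulo $2\pi$. Since $H$ is connected and tight, the multiples of $2\pi$ agree at all its vertices. This proves (R2).

Next apply the alternative to the tight edges outside $H$, with $z$ restricted to vanish on $H$. Suppose weights $\mu$ exist. If their support touches $H$, the counting fact produces case 1 or 2. If it does not, it contains a second critical configuration. Hence a suitable $z$ exists, and we may replace $u$ by $u+hz$, whose tight graph is exactly $H$.

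The forms $L_e$, $e\in H$, satisfy only the relation given by $\mu$. We can therefore solve

$$L_e(z)+\partial_Kf_e=\frac{\beta}{\sum\mu_e},\qquad e\in H.$$

The choices $\varepsilon=\operatorname{sgn}(\beta)(K-K_c)$ and $u(\varepsilon)=u+(K-K_c)z$ give (R1). If $H$ is a cycle, then $\kappa\neq0$ by case 4. A negative $\kappa$ would give a strict barrier near $u$, so $\kappa>0$.

Suppose that (R3) fails. The same argument then shows that a lower barrier $\ell$ contains $H$, and we may take $\ell=u$ on $H$. Follow a path that starts on $H$ at phase $u$, uses an edge outside $H$, and returns to $H$. It ends strictly below $u$ and not below $\ell$, a contradiction.

It remains to prove persistence. The equations of $H$, together with $a_P=1$ for a tangent gate, are nondegenerate in the phases and $K$, because $\beta\ne0$ and, in the tangent case, $\kappa\neq0$. The implicit function theorem continues the gate, and (R1) and (R3) persist.

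By compactness, any upper barrier at the perturbed transition is close to the continued one on $H$, after a translation. Their difference satisfies $\tilde a_ez_{o(e)}\le z_{t(e)}$ with $\tilde a_e$ close to $a_e$. For a two-cycle gate, this gives $z\ge0$ on $P$ and hence at every vertex reached from $P$. It also gives $z\le0$ on $Q$ and at every vertex leading to $Q$. Thus $z=0$ on $H$. For a tangent gate, $\kappa>0$ gives the same conclusion. So (R2) persists. ∎

## Appendix B: Mechanism of Phase Slips

### Reduction to a passage through the gate

In the coordinate $y=\theta-u_v(\varepsilon)$, the map of an edge $e\in H$ is

$$g_e(y)=a_ey+b_e\varepsilon+O(y^2+\varepsilon|y|+\varepsilon^2).$$

Fix $\delta>0$ so small that every edge outside $H$ sends $y\le\delta$ below $-\delta$. From now on, $c$ and $C$ are positive constants independent of $\varepsilon$ and of the $\eta_j$.

A *passage* is an orbit segment that starts at $y\le-\delta$, ends at $y>\delta$, and lies in $(-\delta,\delta]$ in between. It uses only edges of $H$, and $|y|=O(\delta)$ along it. From any state, an edge outside $H$ occurs within $|S|$ steps with probability at least $c$. Runs within $H$ therefore have uniformly exponential tails.

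**Lemma 1.** *Let $\ell$ be a suitable translate of the strict lower barrier, and let $w$ be a vertex of $H$. For small $\varepsilon$ and $\eta_j$, fixed finite paths lead from each $(v,\ell_v)$ to $w$ with $y>-\delta$, and from $w$ with $y\geq\delta$ to a state above $\ell+2\pi$.*

*Proof.* Work first at $\varepsilon=0$ without detuning. The supremum of the phases reachable from a state is an upper barrier. By (R2), it equals $u+2\pi k$ on $H$ for some integer $k$.

The states $(v,\ell_v)$ all have the same $k$, because each leads to a state above any other. Translate $\ell$ so that $k=0$. This gives the first family of paths, and strictness gives $\ell_w<u_w$. The state $(w,u_w+\delta)$ has $k\ge1$, which gives the second family. The strict inequalities persist by continuity. ∎

**Lemma 2.** *Suppose that, for some $q=q(\varepsilon)$:*

*(U) from any state, a passage begins at the current step with probability at most $Cq$;*

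*(L) from some vertex of $H$ and any $y\ge-\delta$, the chain reaches $y>\delta$ within $H$ with probability at least $cq$.*

*Then $\langle\tau\rangle\asymp1/q$.*

*Proof.* Up to a bounded error, $\theta_n/2\pi$ is at most the number of passages through translates of $u$. Call each step that could begin a passage, together with the following stay in $(-\delta,\delta]$, an *attempt*. Attempts do not overlap, and each succeeds with conditional probability at most $Cq$. The strong law for martingale differences gives $\limsup\theta_n/n\le Cq$.

For the reverse bound, start above a translate of $\ell$. Make a trial consisting of the first path of Lemma 1, the motion in (L), and the second path. End the trial at the first deviation. Its duration has a uniformly exponential tail, and with probability at least $cq$ it ends above the next translate of $\ell$. The orbit never falls back below that translate. The same strong law gives $\liminf\theta_n/n\ge cq$. ∎

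### Tangent gate

Put $D(y)=b\varepsilon+\kappa y^2$. The return map of $P$ has the form

$$F(y)=y+D(y)+c_1\varepsilon y+c_3y^3+O(D(y)^2).$$

Let $y_0,\dots,y_N$ be the successive returns during a passage, and write $D_n=D(y_n)$. Both $-y_0$ and $y_N$ are of order $\delta$. Since $y_{n+1}-y_n=D_n(1+O(\sqrt{D_n}))$, we have $\sum D_n=O(1)$. Taylor expansion gives

$$\ln D_{n+1}-\ln D_n=2\kappa y_n+O(D_n).$$

Summing this relation yields $\sum y_n=O(1)$.

Now let $\Phi(y)=\int_0^y dz/D(z)$. A second expansion gives

$$\Phi(y_{n+1})-\Phi(y_n)=1+\frac{c_1\varepsilon y_n+c_3y_n^3}{D_n}-\kappa y_n+O(D_n).$$

We have $y^3/D=y/\kappa-(b/\kappa)\,\varepsilon y/D$ and $\varepsilon y/D=O(\sqrt\varepsilon)$. Summation therefore gives

$$\Phi(y_N)-\Phi(y_0)=N\big(1+O(\sqrt\varepsilon)\big)+O(1).$$

The left side equals $\pi/\sqrt{\kappa b\varepsilon}+O(1)$, so

$$N=\frac{\pi}{\sqrt{\kappa b\varepsilon}}+O(1). \tag{B1}$$

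The probability of the $n$th loop is $p_P\exp(\alpha y_n+O(D_n))$ for a constant $\alpha$. By the two sums above, the whole passage has probability comparable to $p_P^N$. This proves (U). An orbit starting at $y\ge-\delta$ needs to follow only the final part of such a passage, which proves (L). Theorem 2(a) follows. ∎

### Heteroclinic gate

Every path in $H$ is a segment of $\cdots PP\,L\,QQ\cdots$, where $L$ is the connecting path. Let time $0$ be the arrival on $Q$. Let $y^-_j$ be the orbit that comes from the attracting periodic orbit over $P$, and let $y_j^+$ be the orbit that lands on the repelling one over $Q$.

For $j\le0$ we have $y_j^-=O(\varepsilon)$, and for $j\geq-|L|$ we have $y_j^+=O(\varepsilon)$. Because all $b_e>0$, the gap $W=y_0^--y_0^+$ is positive and comparable to $\varepsilon$.

A passage must begin on $P$, since otherwise it stays below $y^+$. It must end on $Q$, since it stays below $y^-$ until time $0$. Suppose that it makes $n$ loops of $P$ and $m$ loops of $Q$. Its distance from $y^-$ decreases geometrically before time $0$, and its distance from $y^+$ increases geometrically afterwards. The distortion is therefore bounded, and

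$$W=(y_0^--y_0)+(y_0-y_0^+)\asymp a_P(\varepsilon)^{n}+a_Q(\varepsilon)^{-m}, \tag{B2}$$

where $a_P(\varepsilon)=a_P+O(\varepsilon)$, and likewise for $Q$. Hence $n\ge n_\varepsilon-C$ and $m\ge m_\varepsilon-C$, with

$$n_\varepsilon=\frac{\ln(1/\varepsilon)}{|\ln a_P|},\qquad m_\varepsilon=\frac{\ln(1/\varepsilon)}{\ln a_Q}.$$

Conversely, start from $y\ge-\delta$. Then $n_\varepsilon+C$ loops of $P$ give $y_0-y_0^+\ge W/2$, and at most $m_\varepsilon+C$ loops of $Q$ bring $y$ above $\delta$.

Along these orbits $\sum|y_j|=O(1+\varepsilon(n+m))$. The probability of the itinerary is thus comparable to $p_P^np_Q^me^{O(\varepsilon(n+m))}$. Summing over $n$ and $m$ gives (U), and the itinerary just constructed gives (L), with $q=p_P^{n_\varepsilon}p_Q^{m_\varepsilon}=\varepsilon^\gamma$. This proves Theorem 2(b). ∎

## Appendix C: Mechanism of the Change in the Exponent

We prove Theorem 3. The case $k=1$ is Theorem 2(c).

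### Crossing one band of scales

Let $J$ be one of the graphs $H_j$, with roots $s_\pm$. Suppose that $\varepsilon\le r$ and that $g_e(y)=a_ey+O(y^2+r)$ for $e\in J$. Let $M$ be large and $R\le1/M$. We consider two bands:

- $B=(-R,-Mr]$, with $s=s_-$ and $y_*=Mr$;
- $B=(Mr,R]$, with $s=s_+$ and $y_*=R$.

The chain *crosses* $B$ if it leaves through the upper end using only edges of $J$.

**Lemma 3.** *From a vertex of $J$ and a point $y\in B$, the probability of crossing is at most $C(|y|/y_*)^s$. It is at least $c(|y|/y_*)^s$ if $|y|$ differs from the modulus of the lower end by a sufficiently large fixed factor $M'$.*

*Proof.* Let $h_\sigma$ be the positive right eigenvector of $M_J(\sigma)$, and set $\psi_\sigma(v,y)=h_\sigma(v)|y|^\sigma$. Let $\mathcal P$ be the transition operator restricted to edges of $J$. On $B$,

$$\mathcal P\psi_\sigma=\big(\rho_J(\sigma)+O(\zeta)\big)\psi_\sigma,\qquad \zeta=|y|+r/|y|.$$

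Choose $0<\lambda<\min(1,s_+-s_-)$, so that $\rho_J(s\pm\lambda)\ne1$. Define

$$\Xi=\frac{\psi_{s+\lambda}}{1-\rho_J(s+\lambda)}+\frac{r^\lambda\psi_{s-\lambda}}{1-\rho_J(s-\lambda)},\qquad \xi=|y|^\lambda+(r/|y|)^\lambda .$$

Then

$$\Xi-\mathcal P\Xi\ge c\,\xi\psi_s,\qquad|\Xi|\le C\xi\psi_s,\qquad|\mathcal P\psi_s-\psi_s|\le C\zeta\psi_s,$$

with constants independent of $M$. On $B$ we have $\xi\le2M^{-\lambda}$ and $\zeta\le M^{\lambda-1}\xi$. For large $M$, therefore, $\psi_s+\Xi$ is superharmonic and $\psi_s-\Xi$ is subharmonic. Both are comparable to $|y|^s$ on $B$ and at the points reached from $B$ in one step.

Stop the chain when it leaves $B$, and assign the value zero if it takes an edge outside $J$. Let $\Pi$ be the probability of crossing and $y_{\rm low}$ the modulus of the lower end. Optional stopping gives

$$\Pi\,y_*^s\le C|y|^s,\qquad c|y|^s\le \Pi\,y_*^s+y_{\rm low}^s .$$

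The first inequality is the upper bound. In the second, $y_{\rm low}^s\le (M')^{-|s|}|y|^s$, which gives the lower bound. ∎

### The sequence of bands

Put $r_0=1$ and $r_j=\max(\eta_j,\varepsilon)$, and take $\delta=1/M$. For each $j$, use the two bands with $J=H_j$, $r=r_j$ and $R=r_{j-1}/M$. Give each the weight $(r_j/r_{j-1})^{|s|}$. The product of all the weights is

$$q=\prod_{j=1}^k(r_j/r_{j-1})^{\gamma(H_j)},$$

which is the reciprocal of the right side of Eq. (3).

Empty bands have weights comparable to one, and we omit them. Order the rest along the $y$ axis as $B_1,B_2,\dots$, with weights $q_1,q_2,\dots$.

Consider a nonempty band of index $j\ge2$. Here $\eta_{j-1}=r_{j-1}\ge M^2\varepsilon$, and edges of $H_1\setminus H_j$ are detuned by at least $\eta_{j-1}$. For large $M$, *any edge outside $H_j$ therefore sends the band below $-r_{j-1}/M$.* For $j=1$ the same statement holds by the choice of $\delta$.

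### Proof of (U)

During one attempt, let $N_i$ be the expected number of times at which $y$ is above the lower end of $B_i$. Let $N_i'$ be the corresponding number for the upper end, counting the final time. Then $N_1\le C$ and $N_{i+1}\le N_i'$. The probability of success is at most the last $N_i'$.

It suffices to show that $N_i'\le Cq_iN_i$. This is trivial if the ends of the band have a bounded ratio, so suppose otherwise.

Any visit above $B_i$ is preceded by a last visit below $B_i$. The step after that visit lands in $B_i$, within a constant factor of its lower end. The expected number of such landings is at most $N_i$. The orbit must then cross $B_i$ using only edges of the associated graph, since any other edge would send it below the band again. By Lemma 3, this has conditional probability at most $Cq_i$. After the crossing, the attempt lasts for an expected time at most $C$. Multiplying these three bounds proves the claim.

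### Proof of (L)

Take $P,Q\subset H_k$ with $a_P<1<a_Q$. Their edges are not detuned. Every path of bounded length used below has probability at least $c$, and a band is skipped if the orbit is already above it.

*Approach.* Start on $P$ with $y\ge-\delta$. Suppose inductively that the orbit is on $P$ with $y\ge-Cr_{j-1}$. A bounded number of loops of $P$ gives $y\ge-r_{j-1}/(MM')$. Lemma 3 then gives $y>-Mr_j$, with probability at least $c$ times the weight of the band. A bounded path in $H_j$ returns to $P$ with $y\ge-Cr_j$.

*Center.* The approach ends with $y\ge-C\varepsilon$. The attracting orbit over $P$ lies at $y\geq c\varepsilon$, because $b_e>0$. Boundedly many loops of $P$, followed by a path in $H_k$, lead to $Q$ with $y\ge c\varepsilon$.

*Departure.* Suppose that the orbit is on $Q$ with $y\ge cr_j$. A bounded number of loops of $Q$ gives $y\ge MM'r_j$. Lemma 3 then gives $y>r_{j-1}/M$, again with probability at least $c$ times the weight. The detuning on $H_j$ is at most $r_{j-1}/M^2$, so a bounded path returns to $Q$ with $y\ge cr_{j-1}$. The last band ends above $\delta$.

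The product of these probabilities is at least $cq$, and Lemma 2 gives Eq. (3). For small $\varepsilon\le0$ both barriers survive the detuning, so the transition remains at $\varepsilon=0$. Finally, deleting edges from an irreducible nonnegative matrix strictly lowers its spectral radius. Thus $\rho_{H_{j+1}}<\rho_{H_j}$, and the exponents increase strictly. ∎

## Appendix D: Continuous Dependence on the Slow Variable

Let $\sigma$ be the size of the $w_e$, with $\sigma$ and $|\varepsilon|$ much smaller than $\delta^2$. The strict lower barrier and the paths of Lemma 1 still work for every $x$. Passages still use only edges of $H$.

Let $x_j^*$ be the orbit of $T$ with itinerary $\cdots PPP\cdots$ in the tangent case, or $\cdots PP\,L\,QQ\cdots$ in the heteroclinic case. If an orbit follows this itinerary until time $N$, then $|x_j-x_j^*|\le C\Lambda^{-(N-j)}$.

For small $\delta$, a product of $i$ consecutive phase slopes along $H$ is at most $C\Lambda_1^i$ for some $\Lambda_1<\Lambda$. This is where $a_Q<\Lambda^{|Q|}$ is used. Let $y_j^*$ be the phase driven by $x^*$ from the same initial value. By induction, as long as one of the two phases remains $O(\delta)$,

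$$|y_j-y_j^*|\le C\sigma\sum_{i<j}\Lambda^{-(N-i)}\Lambda_1^{\,j-i}\le C\sigma .$$

Passages are therefore those of the reference system, up to a change of $O(\sigma)$ in their endpoints.

In the tangent case, the reference return map is a small perturbation of $F$. It has a nondegenerate saddle-node at some $\varepsilon_c=O(\sigma)$. There is no passage for $\varepsilon\le\varepsilon_c$, and Eq. (B1) holds with $\varepsilon-\varepsilon_c$ in place of $\varepsilon$.

In the heteroclinic case, the reference maps are periodic for $j\ge0$ and converge exponentially to periodic maps as $j\to-\infty$. Define $y^-$ as the orbit that stays near the gate in the past, and $y^+$ as before. The gap $W(\varepsilon)$ is $C^1$-close to the unperturbed one, so it has a simple zero $\varepsilon_c=O(\sigma)$. The exponential convergence keeps the distortion bounded, and Eq. (B2) remains valid. There is no passage for $\varepsilon\le\varepsilon_c$, and $W\asymp\varepsilon-\varepsilon_c$ beyond it.

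In both cases CPS holds for $\varepsilon\le\varepsilon_c$. For $\varepsilon>\varepsilon_c$, Appendix B supplies two words, of the form $P^N$ or $P^nLQ^m$, whose numbers of loops differ by a bounded amount. Every passage contains the shorter word. The longer word takes the reference phase from $-\delta$ to above $2\delta$, and hence takes every true phase $y\ge-\delta$ above $\delta$.

The map $T$ has bounded distortion and an ergodic invariant density that is bounded above and away from zero [13]. By the ergodic theorem, both words occur with frequency comparable to $q=e^{-N\chi_P}$ or $q=e^{-n\chi_P-m\chi_Q}$, respectively. The shorter word bounds the slip rate by $Cq$.

Extend the longer word by the two paths of Lemma 1, and prefix an edge outside $H$. The resulting word has frequency at least $cq$. It contains boundedly many edges outside $H$, so each occurrence overlaps boundedly many others. A fixed fraction of the occurrences are therefore disjoint, and each of these carries the phase above a new translate of $\ell$. The slip rate is at least $cq$, which proves Theorem 4. ∎
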